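\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\rule{1mm}{3mm}}
\newenvironment{proof}{\vspace*{\parsep}\noindent {\bf proof:}}{\qed\\[1em]}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\apart}{\mathrel{\#}}
\begin{document}

\title{On the Length of the Constructive Cauchy Completion of the Rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Without Countable Choice the Cauchy reals need not be Cauchy complete, so
limits have to be adjoined to the rationals repeatedly. We determine how long
this can take. For every ordinal $\alpha\geq 1$ there is a full topological
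model of IZF in which the process ends at exactly stage $\alpha$. Moreover,
although IZF proves that the process ends at some ordinal, it is consistent
with IZF that it ends at no trichotomous ordinal. Both results hold whether or
not the sequences are required to have moduli of convergence.
\end{abstract}

\section{Introduction}

How many times must limits be adjoined to the rationals before there is nothing
left to adjoin?

With Excluded Middle or Countable Choice, once is enough. To make sense of the
question without them, work inside the set $\R$ of Dedekind reals, where Cauchy
sequences always converge. For $X\subseteq\R$, let $\Lim X$ be the set of reals
$x$ for which there is a sequence $\langle x_n\rangle$ in $X$ with
$|x_n-x|\leq 2^{-n}$ for all $n$. These are the limits of the Cauchy sequences
in $X$ that have a modulus, and $X$ is \emph{Cauchy complete} if
$\Lim X\subseteq X$. Let $\Lim^*X$ be the set of limits of all Cauchy sequences
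in $X$, with or without a modulus. By $\in$-recursion put
\[
C_\beta=\Q\cup\bigcup_{\gamma\in\beta}\Lim C_\gamma,\qquad
D_\beta=\Q\cup\bigcup_{\gamma\in\beta}\Lim^* D_\gamma .
\]
Then $C_0=\Q$, the set $C_1$ is the set of Cauchy reals,
$C_{\beta+1}=\Lim C_\beta$, and $C_\beta\subseteq D_\beta$. As usual, an ordinal
is a transitive set of transitive sets.

The set theory IZF proves that this process ends. By Separation, the reals lying
in some $C_\beta$ form a set. By Collection, that set is $C_\delta$ for a single
ordinal $\delta$, and then $\Lim C_\delta=C_{\delta+1}\subseteq C_\delta$. By
$\in$-induction, every Cauchy complete set containing $\Q$ contains every
$C_\beta$. So $C_\delta$ is the least such set, the \emph{Cauchy completion} of
$\Q$. Escard\'o and Simpson \cite{ES} studied this set under the name of the
Euclidean reals, and Booij \cite{B} identified it, assuming propositional
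resizing, with the higher inductive reals of homotopy type theory.

Fourman and Hyland \cite{FH} showed that $C_1$ can be smaller than $\R$, but in
their model $C_1$ is complete. Answering a question of Escard\'o and Simpson,
Lubarsky \cite{L} used a symmetric submodel of a topological model to show that
$C_1$ need not be complete. In fact he obtained $C_2\not\subseteq D_1$. In his
closing section he proposed continuing the process into the transfinite and asked
about the resulting structure. We know of no published separation of later
stages.

Since $\Q$ is not complete, the length of the process is at least 1. Our first
result is that there is no other restriction.\\

{\bf Theorem \ref{length}}
{\it Let $\alpha\geq1$ be an ordinal. There is a topological space whose full
model satisfies:

(a) $C_\alpha=D_\alpha=\R$;

(b) for every $\beta\in\alpha$ there is an $x\in C_{\beta+1}$ with
$x\notin D_\beta$.}\\

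So both hierarchies have length exactly $\alpha$, whether $\alpha$ is a successor
or a limit, countable or not. The case $\alpha=2$ recovers Lubarsky's theorem,
with no need to pass to a submodel. Any length $\alpha$ can also be had with a
completion smaller than $\R$ (Proposition \ref{proper}).

In each of these models the process still ends at an ordinal of the familiar,
linearly ordered kind. The argument from Collection gives no such information
about $\delta$, and our second result is that none is available. An ordinal
$\gamma$ is \emph{trichotomous} if $s\in t\vee s=t\vee t\in s$ for all
$s,t\in\gamma$. More generally, call $\gamma$ \emph{discretely indexed} if it is
the image of a set with decidable equality. This covers the trichotomous
ordinals, and also the images of subsets of $\N$, such as the ranks of
well-founded trees of finite sequences of natural numbers.\\

{\bf Theorem \ref{never}}
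{\it If ZF is consistent, then so is IZF together with the following statement:
there is a real in the Cauchy completion of $\Q$ which lies in $D_\gamma$ for no
discretely indexed ordinal $\gamma$. This statement implies that neither
$C_\gamma$ nor $D_\gamma$ is Cauchy complete for any trichotomous $\gamma$.}\\

One construction serves for both theorems. A point of our space is a family of
nested convergent sequences, in which each entry has at least one certificate for
belonging to a lower stage. The presence of a certificate is an open condition,
but its absence is not. A neighborhood need commit to only finitely many
certificates, and the remaining entries can then be slid along an interval.

Several ingredients have precedents. The use of the connectedness of an interval
goes back to \cite{FH}, and the plan of allowing access to only finitely many
representatives at a time is Lubarsky's \cite{L}. Spaces of structures in which
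existence is an open condition occur in the representation of toposes
\cite{BM}. For Theorem \ref{never} we build the space inside McCarty's
realizability model \cite{M}, using an ordinal whose members all have the same
realizer. Such ordinals were used by Bauer, and by Bauer and Lumsdaine, to refute
the Bourbaki--Witt principle; see \cite{BL}, where that failure is shown to be
equivalent to the trichotomous ordinals being bounded by a set.

As for the meta-theory, Sections \ref{space} and \ref{slide} are carried out in
IZF plus Dependent Choice (DC), so that they can be used inside the realizability
model. Section \ref{any} is carried out in ZFC. We rely on Grayson's theorem
\cite{G}, provable in IZF, that the full model over any topological space
satisfies IZF. As noted in \cite{L}, Reflection is preserved as well, so the
models of Theorem \ref{length} satisfy IZF$_{Ref}$.

Finally, some notation. For an open set $U$ and a point $p$, we write
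$U\Vdash\phi$ for $U\subseteq\|\phi\|$ and $p\Vdash\phi$ for $p\in\|\phi\|$.
Sets of the ground model are identified with their canonical names. For reals,
$x\apart y$ means $|x-y|>0$.

\section{A space of nested sequences}\label{space}

\subsection{Reals in a Topological Model}

We use the standard description of the reals in a topological model \cite{FH}.
Over an open set $U$, the Dedekind reals are the continuous functions $U\to\R$,
with arithmetic and order computed pointwise. The rationals are the locally
constant functions with rational values. Sequences of reals are sequences of
continuous functions. Convergence of $\langle g_m\rangle$ to $g$ is forced when,
for each $\epsilon>0$, every point has a neighborhood on which $|g_m-g|<\epsilon$
for all large $m$. In particular it implies pointwise convergence.

\begin{definition}
Let $g$ be a continuous function and $s$ a name. An open subset $V$ of the domain
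of $g$ \underline{unfolds} the statement $g\in D_s$ if either
\begin{enumerate}
\item $g$ is constant on $V$, or
\item there are a name $s'$ and continuous functions $g_m$ on $V$, converging
pointwise to $g$, such that $V\Vdash s'\in s$ and $V\Vdash g_m\in D_{s'}$ for all
$m$.
\end{enumerate}
\end{definition}

By the definition of $D_s$, the set $\|g\in D_s\|$ is covered by open sets that
unfold $g\in D_s$. Open subsets of such sets unfold it too. If $s$ is an ordinal
of the ground model, then by refining the cover we can take each $s'$ to be an
actual member of $s$.

\subsection{The Space}

Fix an inhabited set $B$ of ordinals with decidable equality. A \emph{cell} is a
finite sequence
\[
w=\langle i,\beta_0,n_1,\beta_1,\dots,n_k,\beta_k\rangle,
\]
where $k\geq0$, the \emph{indices} $i,n_1,\dots,n_k$ are natural numbers,
$\beta_0\in B$, and $\beta_0\ni\beta_1\ni\dots\ni\beta_k$. Its \emph{label} is
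$\ell(w)=\beta_k$. It is a \emph{top cell} if $k=0$. Writing concatenation as
juxtaposition, the \emph{entries} of $w$ are the sequences $wn$ for $n\in\N$; we
count $n$ among the indices of $wn$. The \emph{children} of the entry $wn$ are
the cells $wn\gamma$ for $\gamma\in\ell(w)$. A cell or entry \emph{descends} from
each of its initial segments.

\begin{definition}
A point $p$ of the space $T=T_B$ consists of a set $A_p$ of cells, real values
$p(w)$ and $p(wn)$ for all $w\in A_p$ and $n\in\N$, and a set of
\underline{flagged} entries of cells in $A_p$, such that:
\begin{enumerate}
\item[(P1)] $|p(wn)-p(w)|<2^{-n}$;
\item[(P2)] if $wn\gamma\in A_p$, then $w\in A_p$ and $p(wn\gamma)=p(wn)$;
\item[(P3)] every flagged entry has a rational value;
\item[(P4)] every entry of a cell in $A_p$ is flagged or has a child in $A_p$;
\item[(P5)] for each $\beta\in B$, some top cell with label $\beta$ is in $A_p$.
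\end{enumerate}
The topology is generated by the sets
\[
\{p\mid w\in A_p,\ p(wn)\in I\},\qquad
\{p\mid w\in A_p,\ wn\mbox{ is flagged},\ p(wn)=r\},
\]
for $I$ a rational open interval and $r\in\Q$. Each of these \underline{mentions}
the entry $wn$. A basic open set is a finite intersection of them.
\end{definition}

So a flag certifies that an entry is rational, and a child certifies that it is
the limit of a sequence with a smaller label. The space is inhabited: take the
cells $\langle0,\beta\rangle$ for $\beta\in B$, with all values 0 and all entries
flagged.

The set $[w]=\{p\mid w\in A_p\}$ is open. The functions $x_{wn}(p)=p(wn)$ are
continuous on $[w]$, and so is their uniform limit $x_w(p)=p(w)$.

\begin{lemma}\label{upper}
$[w]\Vdash x_{wn}\in C_{\ell(w)}$ for all $n$, and hence
$[w]\Vdash x_w\in C_{\ell(w)+1}$.
\end{lemma}
\begin{proof}
Use $\in$-induction on $\ell(w)$. Let $p\in[w]$. If $wn$ is flagged in $p$, then
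$x_{wn}$ is a rational constant near $p$. If $wn$ has a child $w'=wn\gamma$ in
$A_p$, then $x_{wn}=x_{w'}$ on the neighborhood $[w']$ of $p$. By induction and
(P1), $[w']\Vdash x_{w'}\in\Lim C_\gamma$, and $\gamma\in\ell(w)$.
\end{proof}

Write $p\sqsubseteq q$ if $q$ has all the cells and flags of $p$, and gives the
cells of $p$ and their entries the same values as $p$ does.

\begin{lemma}\label{special}
If $p\sqsubseteq q$ and $g$ is continuous on an open set containing $p$, then
$g(q)$ is defined and equals $g(p)$.
\end{lemma}
\begin{proof}
Every open set containing $p$ contains $q$. Apply this to the preimages of the
intervals around $g(p)$.
\end{proof}

\section{The value of a top cell can slide}\label{slide}

\subsection{Frames, States, and Chains}

A \emph{frame} consists of a point $p_0$, a top cell $w_0\in A_{p_0}$, a natural
number $N_0$, and a closed rational interval $J_0$ such that
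$|p_0(w_0n)-t|<2^{-n}$ for all $n<N_0$ and $t\in J_0$. Its \emph{frozen part} is
what remains of $p_0$, values and flags included, after we forget the value of
$w_0$, the entries $w_0n$ with $n\geq N_0$, and everything descending from those
entries. Since $B$ has decidable equality, it is decidable whether a given cell
or entry of $p_0$ is frozen. The following notions are relative to a frame.

\begin{definition}
A \underline{state} $\sigma$ of length $k$ consists of natural numbers
$N_0<N_1<\dots<N_k$, rationals $r_n$ for $n<N_k$, and an interval
$J=[u,v]\subseteq J_0$ with rational endpoints $u<v$, such that
$|r_n-t|<2^{-n}$ for all $n<N_k$ and $t\in J$. For $1\leq j\leq k$,
\underline{block} $j$ is $\{n\mid N_{j-1}\leq n<N_j\}$.

A state $\sigma'$ \underline{extends} $\sigma$ if it has length $k+1$, it keeps
the $N_j$ and $r_n$ of $\sigma$, and its interval is a subinterval of $J$ of at
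most half the length.

A \underline{chain} of length $k$ is a sequence $\lambda$ with
$\ell(w_0)=\lambda_0\ni\lambda_1\ni\dots\ni\lambda_k$.
\end{definition}

Let $\sigma$ and $\lambda$ have the same length $k$. The \emph{moving cells} of
$(\sigma,\lambda)$ are $w_0$, which has \emph{generation} 0, and the cells
\[
w_0\,n_1\lambda_{j_1}\cdots n_d\lambda_{j_d}\qquad
(1\leq j_1<\dots<j_d\leq k,\ \ n_l\mbox{ in block }j_l),
\]
which have generation $j_d$. Let $w$ be a moving cell of generation $j$. Its
entry $wn$ is \emph{moving} if $n\geq N_j$, and \emph{free} if moreover
$n\geq N_k$. It is \emph{fixed} if $n<N_j$ and $j>0$. The only remaining entries,
$w_0n$ for $n<N_0$, are frozen. A moving entry that is not free has a moving
child, and every moving cell other than $w_0$ is a child of such an entry.

\begin{definition}
$E(\sigma,\lambda)$ is the set of points which include the frozen part and all
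the moving cells, and in which
\begin{enumerate}
\item each fixed entry $wn$ is flagged and has value $r_n$, and
\item all moving cells and moving entries have one and the same value $t\in J$,
called the \underline{parameter} of the point.
\end{enumerate}
\end{definition}

Such a point may have further cells and flags. If $\sigma'$ extends $\sigma$ and
$\beta\in\lambda_k$, then $E(\sigma',\lambda\beta)\subseteq E(\sigma,\lambda)$,
because the old moving cells keep their generations.

For rational $t\in J$, let $a_t$ consist of just the data listed in this
definition, with parameter $t$, together with flags on all free entries. This is
a point of $T$. Let $g$ be continuous on an open set containing
$E(\sigma,\lambda)$, and let $p\in E(\sigma,\lambda)$ have rational parameter
$t$. Flagging the free entries of $p$ gives a point $p'$ with $p\sqsubseteq p'$
and $a_t\sqsubseteq p'$. So $g(p)=g(a_t)$ by Lemma \ref{special}. We write $g[t]$
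for this common value. It does not change when $(\sigma,\lambda)$ is extended, as
long as $t$ remains in the interval.

\begin{definition}
Such a function $g$ \underline{separates} $(\sigma,\lambda)$ if
$g[u]\apart g[v]$, where $[u,v]$ is the interval of $\sigma$.
\end{definition}

\subsection{The Sliding Lemma}

We need one lemma to get started, one to pass from a limit to a term of the
sequence, and one to get inside a member of a given open cover.

\begin{lemma}\label{start}
Let $w_0$ be a top cell and $V\subseteq[w_0]$ an open set containing $p_0$. There
are a frame with this $p_0$ and $w_0$, and a state $\sigma$ of length 0, such
that $E(\sigma,\langle\ell(w_0)\rangle)\subseteq V$. The function $x_{w_0}$
separates $(\sigma,\langle\ell(w_0)\rangle)$.
\end{lemma}
\begin{proof}
We may assume that $V$ is basic. Let $N_0$ exceed all indices of the entries it
mentions. These entries are then frozen, so every point including the frozen part
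is in $V$. For $n<N_0$ take a rational $r_n$ with $|r_n-p_0(w_0)|<2^{-n}$. Take
$J=J_0$ to be an interval around $p_0(w_0)$ small enough for the finitely many
strict inequalities required of a frame and a state. Finally, $x_{w_0}[t]=t$.
\end{proof}

\begin{lemma}\label{term}
Suppose $g$ separates $(\sigma,\lambda)$, and $V\supseteq E(\sigma,\lambda)$
unfolds $g\in D_s$. Then the second alternative in the definition of unfolding
holds, and some $g_m$ separates $(\sigma,\lambda)$.
\end{lemma}
\begin{proof}
Since $g(a_u)\apart g(a_v)$, the function $g$ is not constant on $V$. Since
$g_m\to g$ at $a_u$ and at $a_v$, we have $g_m(a_u)\apart g_m(a_v)$ for large
$m$.
\end{proof}

\begin{lemma}[Sliding Lemma]\label{sliding}
Suppose $g$ separates $(\sigma,\lambda)$, which has length $k$. Let
$\beta\in\lambda_k$, and let $\mathcal V$ be a family of open sets covering
$E(\sigma,\lambda)$. Then $\sigma$ has an extension $\sigma'$ such that $g$
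separates $(\sigma',\lambda\beta)$ and $E(\sigma',\lambda\beta)$ is contained in
a member of $\mathcal V$.
\end{lemma}
\begin{proof}
If the values of $g[\cdot]$ at the endpoints of a rational interval are apart,
then the same is true for one of its halves. By DC there are intervals
$J=J^0\supseteq J^1\supseteq\cdots$ with this property, each a half of the one
before. Let $c$ be their common point. Extend the $r_n$ of $\sigma$ to an
infinite sequence of rationals with $|r_n-c|<2^{-n}$ for all $n$.

Build $q\in E(\sigma,\lambda)$ as follows. Take the frozen part and the moving
cells, with parameter $c$ and with the fixed entries flagged. Flag no moving
entry. Instead give each free entry $wn$ the \emph{new cell} $wn\beta$ as a
child. This is a cell, since $\beta\in\lambda_k\subseteq\ell(w)$. The new cell
has value $c$, and each of its entries $wn\beta m$ is flagged and has value
$r_m$. Conditions (P1)--(P5) hold by construction.

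Let $V$ be a basic neighborhood of $q$ contained in a member of $\mathcal V$. Let
$N_{k+1}>N_k$ exceed all indices of the entries mentioned by $V$. Since no moving
entry is flagged in $q$, the set $V$ can only require such an entry to lie in an
open interval around $c$. Choose $J'$ among $J^1,J^2,\dots$ so small that it is
contained in these finitely many intervals, and that $|r_n-t|<2^{-n}$ for all
$n<N_{k+1}$ and $t\in J'$. This defines an extension $\sigma'$ of $\sigma$, and
$g$ separates $(\sigma',\lambda\beta)$ by the choice of the $J^l$.

Let $p\in E(\sigma',\lambda\beta)$. We check that $p$ meets each condition
defining $V$. A frozen or fixed entry of $(\sigma,\lambda)$ has the same value in
$p$ as in $q$, and is flagged in $p$ if it is in $q$. A moving entry of
$(\sigma,\lambda)$ has its value in $J'$. Any other mentioned entry is an entry
$wn\beta m$ of a new cell, with $N_k\leq n<N_{k+1}$ and $m<N_{k+1}$. For
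$(\sigma',\lambda\beta)$, the cell $wn\beta$ is moving, of generation $k+1$, and
$wn\beta m$ is fixed. So this entry is flagged and has value $r_m$ in $p$, as it
does in $q$. Hence $p\in V$.
\end{proof}

\section{The hierarchy can have any length}\label{any}

\begin{theorem}\label{length}
Let $\alpha\geq1$ be an ordinal. There is a topological space whose full model
satisfies:

(a) $C_\alpha=D_\alpha=\R$;

(b) for every $\beta\in\alpha$ there is an $x\in C_{\beta+1}$ with
$x\notin D_\beta$.
\end{theorem}

In this section the meta-theory is ZFC. The space is $T=T_B$ with $B=\alpha$.

\subsection{No Earlier Stage Is Complete}

By (P5), for each $\beta<\alpha$ the sets $[\langle i,\beta\rangle]$ cover $T$.
So part (b) follows from Lemma \ref{upper} and the next proposition.

\begin{proposition}\label{lower}
If $w_0$ is a top cell with label $\beta$, then
$[w_0]\Vdash x_{w_0}\notin D_\beta$.
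\end{proposition}
\begin{proof}
We first show, by induction on $\gamma$ and for any frame, that
\begin{quote}
if $\gamma<\lambda_k$, where $k$ is the length of $(\sigma,\lambda)$, and
$E(\sigma,\lambda)\subseteq\|g\in D_\gamma\|$, then $g$ does not separate
$(\sigma,\lambda)$.
\end{quote}
Suppose it does. Apply the Sliding Lemma, with $\gamma$ as the next member of the
chain, to a cover by sets that unfold $g\in D_\gamma$. Then apply Lemma
\ref{term}. We obtain $\sigma'$, an ordinal $\delta<\gamma$, and a function $g_m$
which separates $(\sigma',\lambda\gamma)$, with
$E(\sigma',\lambda\gamma)\subseteq\|g_m\in D_\delta\|$. The chain $\lambda\gamma$
ends in $\gamma>\delta$, so this contradicts the induction hypothesis.

Now suppose some $p_0\in[w_0]$ forces $x_{w_0}\in D_\beta$. Apply Lemma
\ref{start} to a neighborhood of $p_0$ that unfolds this statement. Lemma
\ref{term} then gives $\gamma<\beta$ and a function $g_m$ which separates
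$(\sigma,\langle\beta\rangle)$, with
$E(\sigma,\langle\beta\rangle)\subseteq\|g_m\in D_\gamma\|$. We have just seen
that this is impossible.
\end{proof}

\subsection{A Real Depends Locally on Finitely Many Cells}

Let $g$ be a continuous function on an open subset of $T$. Every point of its
domain has a neighborhood $U$, contained in the domain, of the following form.
There is a finite nonempty set $F$ of cells, closed under passing to initial
segments that are cells, and $U$ is the intersection of
$\bigcap_{w\in F}[w]$ with a basic open set mentioning only entries of cells in
$F$. Call the entries of cells in $F$ the \emph{$F$-entries}. Fix such a $U$.

An $F$-entry is \emph{rigid} if its cell has label 0, or if one of the conditions
defining $U$ requires it to be flagged. By (P4), a rigid entry is flagged at
every point of $U$. For $p\in U$, let $\bar p$ be the family of values that $p$
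gives to the $F$-entries. By (P1), $\bar p$ also determines the values of the
cells in $F$. Let $K=\{\bar p\mid p\in U\}$. Give $K$ the topology of a subspace
of a countable product, in which the rigid coordinates range over the discrete
space $\Q$ and the others over $\R$. The map $p\mapsto\bar p$ is continuous. Call
$c\in K$ \emph{rational} if all its coordinates are.

\begin{lemma}\label{factor}
There is a continuous $\bar g:K\to\R$ with $g(p)=\bar g(\bar p)$ for all
$p\in U$.
\end{lemma}
\begin{proof}
{\sc Step 1.} {\it The rational elements are dense in $K$.}

Let $p\in U$, and let $N$ be any number exceeding the indices of the cells in $F$
and of the entries mentioned by $U$. Keep the values of the top cells in $F$ and
of the rigid entries $wn$ with $n<N$. Replace the values of the other $F$-entries
$wn$ with $n<N$ by nearby rationals, and give their children in $F$ the new
values. If the changes are small enough, then (P1) for $n<N$ and the conditions
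defining $U$ still hold. Give the $F$-entries $wn$ with $n\geq N$ rational values
satisfying (P1), and flag all $F$-entries. To satisfy (P5), add for each label a
top cell outside $F$, with all values 0 and all entries flagged. The result is a
point of $U$. Its image in $K$ is rational, and can be made as close to $\bar p$
as we like.

{\sc Step 2.} {\it If $\bar p=\bar q$ is rational, then $g(p)=g(q)$.}

Flag all $F$-entries of $p$. Then delete the children of $F$-entries that are not
in $F$. Also delete all but finitely many top cells of each label, keeping those
in $F$ and at least one of each label. Everything descending from a deleted cell
is deleted with it. The first operation moves up in $\sqsubseteq$ and the others
move down, and we stay in $U$. By Lemma \ref{special}, $g(p)$ is unchanged. Do
the same to $q$.

Now $p$ and $q$ agree on everything descending from the top cells in $F$. Let $o$
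consist of this common part together with, for each label, a top cell belonging
to neither $p$ nor $q$, with all values 0 and all entries flagged. Then $o$ and
the unions $p\cup o$ and $q\cup o$ are points of $U$, and
\[
p\sqsubseteq p\cup o\sqsupseteq o\sqsubseteq q\cup o\sqsupseteq q .
\]
So $g(p)=g(q)$.

{\sc Step 3.} {\it For $p\in U$ and $\epsilon>0$ there is an open
$W\ni\bar p$ such that $|g(q)-g(p)|<\epsilon$ whenever $q\in U$ and $\bar q$ is a
rational element of $W$.}

We may assume that the only $F$-entries flagged in $p$ are the rigid ones. To
arrange this, give each childless non-rigid $F$-entry $e$ the child $e0$, with
all values equal to the rational $p(e)$ and all entries flagged. Then remove the
flags from the non-rigid $F$-entries. We stay in $U$, and neither $\bar p$ nor
$g(p)$ changes.

Let $V\subseteq U$ be a basic neighborhood of $p$ on which $|g-g(p)|<\epsilon$.
Let $N$ exceed all indices of the entries mentioned by $V$. Let $H$ be the finite
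set of those children of $F$-entries which are not in $F$ and from which some
mentioned entry descends. Let $W$ consist of the $c\in K$ such that
\begin{enumerate}
\item $c$ meets the conditions that $V$ puts on the values of $F$-entries, and
\item $|p(w'm)-c(e)|<2^{-m}$ whenever $w'\in H$ is a child of $e$ and $m<N$.
\end{enumerate}
Then $\bar p\in W$. Also $W$ is open, since an $F$-entry for which $V$ prescribes
a flag and an exact value must be rigid.

Suppose $c=\bar q\in W$ is rational. Build a point $q'$ from three parts. First,
take the cells of $F$, with their values in $q$ and all their entries flagged.
Second, copy from $p$ the top cells outside $F$ and everything descending from
them. Third, include each $w'\in H$, giving it the value $c(e)$ of the entry $e$
whose child it is. For $m<N$, copy from $p$ the entry $w'm$ and everything
descending from it. For $m\geq N$, flag $w'm$ and give it the value $c(e)$.

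By condition 2, $q'$ is a point. Every entry mentioned by $V$ is an $F$-entry or
has been copied from $p$, so by condition 1, $q'\in V$. Since
$\overline{q'}=c$, Step 2 gives $g(q)=g(q')$, which is within $\epsilon$ of
$g(p)$.

{\sc Step 4.} Let $p,\epsilon,W$ be as in Step 3, and let $q$ be any point of $U$
with $\bar q\in W$. Let $W'$ be given by Step 3 for $q$ and $\epsilon$. By Step
1, $W\cap W'$ has a rational element, so $|g(q)-g(p)|<2\epsilon$. Thus $g(p)$
depends only on $\bar p$, and does so continuously.
\end{proof}

\subsection{The Final Proof}

Let $\beta$ be the largest label of a cell in $F$. Then $\beta+1\leq\alpha$, even
when $\alpha$ is a limit. So part (a) of Theorem \ref{length} follows from

\begin{proposition}
$U\Vdash g\in C_{\beta+1}$.
\end{proposition}
\begin{proof}
Let $\mathcal A$ be the set of continuous $h:K\to\R$ such that $U$ forces the
function $p\mapsto h(\bar p)$ to be in $C_\beta$. By Lemma \ref{upper},
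$\mathcal A$ contains the coordinate functions. It also contains the locally
constant rational-valued functions. Since forcing is local, a function which
agrees near each point of $K$ with a member of $\mathcal A$ is in $\mathcal A$.

Moreover, $\mathcal A$ is closed under sums, rational multiples, maxima, and
minima, because the model satisfies that each $C_\gamma$ is, for $\gamma$ an
ordinal of the ground model. This follows by induction on $\gamma$. For
$\gamma>0$, any two members of $C_\gamma$ lie in $\Lim C_\delta$ for a single
$\delta<\gamma$. The operations are Lipschitz, so we can apply them termwise and
discard finitely many terms.

Given $c\in K$ and a neighborhood $W$ of $c$, there is therefore a
$\varphi\in\mathcal A$ with values in $[0,1]$ which is 1 near $c$ and 0 outside
$W$. Indeed, take the minimum of finitely many functions of one coordinate each:
characteristic functions of singletons for rigid coordinates, and trapezoids with
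rational vertices for the others.

Fix $m$. As $K$ is second countable and $\bar g$ is continuous, there are such
functions $\varphi_0,\varphi_1,\dots$ and rationals $r_0,r_1,\dots$ for which the
interiors of the sets $\{\varphi_i=1\}$ cover $K$, and
$|\bar g-r_i|\leq2^{-m}$ wherever $\varphi_i\neq0$. Put $h_{-1}=0$,
$h_i=\max(\varphi_0,\dots,\varphi_i)$, and
\[
g_m=\sum_i r_i\,(h_i-h_{i-1}).
\]
Near each point, $h_i=1$ for all large $i$. So the sum is locally finite, and
$g_m\in\mathcal A$. The weights $h_i-h_{i-1}$ lie between 0 and $\varphi_i$ and
add up to 1, so $|g_m-\bar g|\leq2^{-m}$. The sequence $\langle g_m\rangle$ shows
that $U\Vdash g\in\Lim C_\beta$.
\end{proof}

The length of the process does not determine whether it reaches every Dedekind
real.

\begin{proposition}\label{proper}
The model over $T\times\R$ satisfies part (b) of Theorem \ref{length}, as well as
$C_\alpha=D_\alpha=D_{\alpha+1}\neq\R$.
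\end{proposition}
\begin{proof}
By induction on $\beta$, composition with a continuous map between spaces
preserves forced membership in $C_\beta$ and in $D_\beta$. Using the projection
onto $T$ and the maps $p\mapsto(p,t)$, part (b) transfers to $T\times\R$.

Next, a function forced into $D_\beta$ on a box $U\times I$, with $I$ an
interval, does not depend on the second coordinate. For by unfolding and
induction on $\beta$ it is locally constant in that coordinate, and $I$ is
connected. Such a function therefore comes from a continuous function on $U$, and
so is forced into $C_\alpha$. Hence $D_{\alpha+1}\subseteq C_\alpha$, while the
projection onto $\R$ is forced not to be in $C_\alpha$.
\end{proof}

\section{The hierarchy need not end at a trichotomous ordinal}

\begin{theorem}\label{never}
If ZF is consistent, then so is IZF together with the following statement: there
is a real in the Cauchy completion of $\Q$ which lies in $D_\gamma$ for no
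discretely indexed ordinal $\gamma$. This statement implies that neither
$C_\gamma$ nor $D_\gamma$ is Cauchy complete for any trichotomous $\gamma$.
\end{theorem}

The second assertion holds because a Cauchy complete set containing $\Q$ contains
the Cauchy completion, and a trichotomous ordinal has decidable equality.

No full topological model over a classical universe can prove the first
assertion. There every set is the image of a subset of a ground-model set, so
every ordinal is discretely indexed. We therefore change the ground model.

\subsection{The Ground Model}

The following principle, which is classically false, says that one can descend
forever from a certain ordinal, provided that between steps one may switch to an
object which no natural-number-valued function distinguishes from the current
one.

\begin{quote}
$(*)$ There is an ordinal $\theta$ with the following property. Let $X$ be a set,
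$R\subseteq X\times X$, and $b$ a function on $X$. Suppose that $b(\pi)=\theta$
for some $\pi\in X$, and that for all $\pi\in X$ and $\beta\in b(\pi)$ there is a
$\pi'\in X$ with $\pi R\pi'$ and $b(\pi')=\beta$. Then there are sequences
$\langle\pi_k\rangle$ and $\langle\pi'_k\rangle$ in $X$ such that, for all $k$,
we have $\pi_kR\pi'_k$, and $h(\pi'_k)=h(\pi_{k+1})$ for every $h:X\to\N$.
\end{quote}

We recall McCarty's model $V(Kl)$ \cite{M}, built in ZFC. Its elements are,
inductively, the sets of pairs $\langle n,a\rangle$ with $n\in\N$ and
$a\in V(Kl)$. A number realizes $a\in a'$ if it codes a pair $\langle n,e\rangle$
such that, for some $a''$, we have $\langle n,a''\rangle\in a'$ and $e$ realizes
$a=a''$. There is one number $e_=$ that realizes $a=a$ for every $a$. The
connectives are treated as in Kleene's realizability. A number realizes
$\forall x\,\phi(x)$ if it realizes $\phi(a)$ for all $a$, and
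$\exists x\,\phi(x)$ if it realizes $\phi(a)$ for some $a$. Each natural number
$n$ has a representative $\bar n$, and from a realizer of $a\in\N$ one computes
an $n$ and a realizer of $a=\bar n$. All theorems of IZF + DC are realized
(\cite{M}; see also \cite{DR} for the choice principles).

\begin{proposition}\label{star}
$V(Kl)$ realizes $(*)$.
\end{proposition}
\begin{proof}
For $\xi\leq\omega$ define $\hat\xi=\{\langle0,\hat m\rangle\mid m<\xi\}$, and
let $\theta=\hat\omega$. The single number $e_*=\langle0,e_=\rangle$ realizes
$\hat m\in\hat\xi$ whenever $m<\xi$. If $\xi\leq\zeta\leq\omega$, then any
realizer of $a\in\hat\xi$ also realizes $a\in\hat\zeta$. Together with the
realizers of the equality axioms, this gives a realizer of ``$\theta$ is a
transitive set of transitive sets''.

Let $X,R,b$ be given, with realizers of the hypotheses. Write $\psi(\pi,\beta)$
for $\pi\in X\wedge b(\pi)=\beta$. From these realizers we compute a number $e_0$
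that realizes $\psi(\pi,\theta)$ for some $\pi$, and a number $f$ that realizes
\[
\forall\pi,\beta,\beta'\;\bigl(\psi(\pi,\beta)\to(\beta'\in\beta\to
\exists\pi'\,(\psi(\pi',\beta')\wedge\pi R\pi'))\bigr).
\]
Define recursively $\langle e_{k+1},d_k\rangle=(f\cdot e_k)\cdot e_*$, where the
dot is Kleene application.

We claim that each $e_k$ is defined, and that for every $m<\omega$ it realizes
$\psi(\pi,\hat\xi)$ for some $\pi$ and some $\xi$ with $m\leq\xi\leq\omega$. For
$k=0$ take $\xi=\omega$. Assume the claim for $k$, and let $m$ be given. Choose
$\pi$ and $\xi>m$ such that $e_k$ realizes $\psi(\pi,\hat\xi)$. Since $e_*$
realizes $\hat m\in\hat\xi$, the numbers $e_{k+1}$ and $d_k$ are defined, and for
some $\pi'$ they realize $\psi(\pi',\hat m)$ and $\pi R\pi'$ respectively. This
proves the claim.

For each $k$, choose a pair $\pi_k,\pi'_k$ as in the last step, say for $m=0$.
Let $c_k$ be the first component of $e_k$. Then $d_k$ realizes $\pi_kR\pi'_k$,
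the number $c_k$ realizes $\pi_k\in X$, and $c_{k+1}$ realizes both
$\pi'_k\in X$ and $\pi_{k+1}\in X$.

Form $\{\langle k,(\bar k,\pi_k)\rangle\mid k\in\N\}$, where $(\cdot,\cdot)$ is
the ordered pair of $V(Kl)$, and likewise for the $\pi'_k$. Since $c_k$ is
computable from $k$, these are realized to be sequences in $X$ with $k$th terms
$\pi_k$ and $\pi'_k$, just as in the verification of Countable Choice. Finally,
from a realizer of $h:X\to\N$ and from $c_{k+1}$ we compute an $n$ and a number
that realizes $h(\pi)=\bar n$ for every $\pi$ such that $c_{k+1}$ realizes
$\pi\in X$. This yields a realizer of $h(\pi'_k)=h(\pi_{k+1})$. All of these
realizers are computed uniformly from $k$ and the given ones.
\end{proof}

\subsection{The Final Proof}

From now on we work in IZF + DC + $(*)$, with $\theta$ as in $(*)$. For an
ordinal $\beta$ define recursively
$1+\beta=\{0\}\cup\{1+\gamma\mid\gamma\in\beta\}$. This is an ordinal containing
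0, and $\gamma\in\beta$ implies $1+\gamma\in1+\beta$. Let $\Theta=1+\theta$, and
let $T=T_B$ with $B=\{\Theta\}$.

The space $T$ is inhabited, and is covered by the sets $[w_0]$ for $w_0$ a top
cell. By Lemma \ref{upper}, $[w_0]$ forces $x_{w_0}$ into $C_{\Theta+1}$, and so
into the Cauchy completion of $\Q$. In view of Grayson's theorem and Proposition
\ref{star}, Theorem \ref{never} comes down to the following.

\begin{proposition}
For each top cell $w_0$, the set $[w_0]$ forces that $x_{w_0}\notin D_\gamma$ for
every discretely indexed ordinal $\gamma$.
\end{proposition}
\begin{proof}
Let $\gamma,Y,\rho$ be names. Let $U_0$ be the set of points of $[w_0]$ which
force that $\gamma$ is an ordinal, $Y$ has decidable equality, $\rho$ maps $Y$
onto $\gamma$, and $x_{w_0}\in D_\gamma$. We suppose that $p_0\in U_0$ and derive
a contradiction.

Let $S$ be the domain of the name $Y$. If a point of $U_0$ forces $s'\in\gamma$,
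then it forces $y\in Y\wedge s'=\rho(y)$ for some $y\in S$. So when we unfold, on
$U_0$, a statement $g\in D_s$ with $s$ forced to be $\gamma$ or a member of
$\gamma$, we may refine the cover so that each $s'$ has the form $\rho(y)$, with
$y\in S$ forced to be in $Y$. We always do so.

Apply Lemma \ref{start} to a neighborhood of $p_0$ inside $U_0$ that unfolds
$x_{w_0}\in D_\gamma$, and fix the resulting frame. A \emph{play} $\pi$ consists
of
\begin{enumerate}
\item a state $\sigma$, of some length $k$;
\item ordinals $\theta=\beta_0\ni\dots\ni\beta_k$, which give the chain
$\lambda_j=1+\beta_j$;
\item an open set $V$ with $E(\sigma,\lambda)\subseteq V\subseteq U_0$;
\item a name $y\in S$ and a continuous function $g$ on $V$, such that $g$
separates $(\sigma,\lambda)$ and $V\Vdash y\in Y\wedge g\in D_{\rho(y)}$.
\end{enumerate}
Let $X$ be the set of plays, and put $b(\pi)=\beta_k$. Using primes for the data
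of $\pi'$, let $\pi R\pi'$ mean that $\sigma'$ extends $\sigma$, that
$V'\subseteq V$, and that $V'\Vdash\rho(y')\in\rho(y)$.

The hypotheses of $(*)$ hold. By the choice of the frame, Lemma \ref{term} gives
a play of length 0, and $b$ takes the value $\theta$ there. Given a play $\pi$
and $\beta\in b(\pi)$, cover $V$ by open subsets that unfold
$g\in D_{\rho(y)}$. The Sliding Lemma, with $1+\beta$ as the next member of the
chain, followed by Lemma \ref{term}, gives a play $\pi'$ with $\pi R\pi'$ and
$b(\pi')=\beta$.

Let $\langle\pi_k\rangle$ and $\langle\pi'_k\rangle$ be as in $(*)$, and let
$\sigma^k$ be the state of $\pi_k$. States can be coded by natural numbers, so
$\pi'_k$ has the same state as $\pi_{k+1}$. Therefore $\sigma^{k+1}$ extends
$\sigma^k$. Together these states determine infinite sequences
$\langle N_j\rangle$ and $\langle r_n\rangle$, and a real $t$ lying in all of
their intervals. We have $|r_n-t|<2^{-n}$ for all $n$.

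The chains of these plays need not be related to one another, so we build a point
that accommodates all chains at once. Call a cell \emph{active} if it is $w_0$,
or if it has the form $w_0n_1\mu_1\cdots n_d\mu_d$, where the $n_l$ lie in blocks
$j_1<\dots<j_d$ and $0\in\mu_l$ for every $l$. Its generation is 0 or $j_d$
respectively. Let $p_\infty$ consist of the frozen part and the following, for
each active cell $w$, of generation $j$ say:
\begin{itemize}
\item the cell $w$, with value $t$;
\item if $j>0$, the entries $wn$ for $n<N_j$, flagged and with value $r_n$;
\item the entries $wn$ for $n\geq N_j$, with value $t$;
\item for each $n\geq N_j$, the child $wn0$, with value $t$, each of its entries
$wn0m$ being flagged and having value $r_m$.
\end{itemize}
Each $wn0$ is a cell because $0\in\ell(w)$, and it is not active because
$0\notin0$. So these assignments do not conflict, and $p_\infty$ is a point of
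$T$. Now take any play whose state is one of the $\sigma^k$. Its moving cells are
active and have the same generation in both senses. Hence
$p_\infty\in E(\sigma,\lambda)\subseteq V$ for that play.

Let $y_k$ and $y'_k$ be the names in $S$ belonging to $\pi_k$ and $\pi'_k$. Fix
$k$. If a play $\pi$, with name $y$, has state $\sigma^{k+1}$, then $p_\infty$
forces $y,y'_k\in Y$. So it forces exactly one of $y=y'_k$ and $y\neq y'_k$.
Since equality of states is decidable, we obtain a function $h:X\to\{0,1\}$ with
$h(\pi)=1$ exactly when $\pi$ has state $\sigma^{k+1}$ and
$p_\infty\Vdash y=y'_k$. As $h(\pi'_k)=1$, also $h(\pi_{k+1})=1$. Combining this
with $\pi_kR\pi'_k$ gives
\[
p_\infty\Vdash\rho(y_{k+1})\in\rho(y_k)\qquad\mbox{for all }k.
\]

This is impossible. Indeed, by induction on the name $s$, there is no $k$ with
$p_\infty\Vdash s=\rho(y_k)$: otherwise $p_\infty\Vdash\rho(y_{k+1})\in s$, and
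so $p_\infty\Vdash s'=\rho(y_{k+1})$ for some $s'$ in the domain of $s$. But
$p_\infty$ does force $s=\rho(y_0)$ for some name $s$.
\end{proof}

\section{Questions}

In the models of Theorem \ref{length}, the hierarchies with and without moduli
have the same length. Which pairs of lengths are possible in general? For
instance, can $D_1$ be all of $\R$ while the $C_\beta$ continue to grow up to a
prescribed ordinal?

Our spaces are not Hausdorff, and Lemma \ref{special} makes essential use of
this. Which lengths occur in the models over metrizable spaces?

Finally, the proof that the process ends at some ordinal used Collection, and
Theorem \ref{never} shows that this ordinal cannot always be taken to be
trichotomous. Does the proof need Collection? That is, can IZF with only
Replacement prove that some $C_\beta$ is Cauchy complete?

\end{document}
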